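# An almost periodic Weierstrass product: short proofs of theorems of Favorov, Rashkovskii and Ronkin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Favorov, Rashkovskii and Ronkin attached a convex Jessen function to every almost periodic divisor in a tube domain. They proved that this function is piecewise linear exactly when the divisor is defined by a product of entire almost periodic functions with real zeros, each composed with an affine form. We give a short self-contained proof, using one explicit primary factor that tends to 1 at both ends of every horizontal strip. We also give short proofs of their existence theorem for the Jessen function and of their trace criterion for almost periodic chains.

## 1. Introduction

### Notation

Let $G\subset\mathbb R^n$ be a domain. For $K\subset G$ put $T_K=\mathbb R^n+iK$. We write $z=x+iy$, $\langle z,\lambda\rangle=\sum z_k\lambda_k$, $dd^c=\frac i2\partial\bar\partial$ and $\beta_l=(dd^c|z|^2)^l/l!$. Divisors and holomorphic chains have positive multiplicities. A chain $Z$ has support $|Z|$ and current of integration $[Z]$. The *trace* of a positive current $T$ of bidimension $(l,l)$ is the measure $\sigma_T=T\wedge\beta_l$, and $\sigma_Z=\sigma_{[Z]}$.

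A continuous function on $T_G$ is *almost periodic* (a.p.) if it is Bohr almost periodic under real translations, uniformly on $T_K$ for each compact $K\subset G$. A measure or current $F$ of order zero is a.p. if $t\mapsto(F,\Phi(\cdot-t))$ is a.p. on $\mathbb R^n$ for every continuous compactly supported $\Phi$. The means of these functions define the *mean current* $\mathcal M(F)$. A chain $Z$ is a.p. if $[Z]$ is. A locally finite multiset in $\mathbb R$ is a.p. if its counting measure is.

### The theorems

In Theorems 1 and 2 the domain $G$ is convex, as in [1, §§3–4].

**Theorem 1** ([1, Theorems 3.1 and 3.2]). *Let $F$ be a closed positive a.p. current of bidegree $(1,1)$ in $T_G$. There are a convex function $A$ on $G$ and real constants $c_{jk}$ such that*
$$\mathcal M(F)=dd^c\Big(A(y)+2\sum_{j<k}c_{jk}(x_jy_k-x_ky_j)\Big).$$
*In particular, the trace of $\mathcal M(F)$ is $dx\otimes\frac14\Delta A$.*

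For $F=[Z]$, the function $A=A_Z$ is the *Jessen function* of the divisor $Z$. It is unique up to an affine term.

A convex function is *piecewise linear* if every convex domain $G'\Subset G$ contains finitely many open sets, with dense union, on each of which the function is affine. Equivalently, it is the maximum of finitely many affine functions on each such $G'$.

The main theorem, with which [1] concludes, is the following.

**Theorem 2** ([1, Theorem 4.2]). *Let $Z$ be an a.p. divisor in $T_G$. Then $A_Z$ is piecewise linear if and only if $Z$ is the divisor of a function*
$$f(z)=\prod_{j=1}^{\omega}f_j\big(\langle z,\lambda_j\rangle-ih_j\big),\qquad \omega\le\infty,\tag{1}$$
*where $\lambda_j\in\mathbb R^n$, $|\lambda_j|=1$, $h_j\in\mathbb R$, and the $f_j$ are entire a.p. functions with only real zeros.*

As in the proof in [1], the product converges uniformly on $T_K$ for each compact $K\subset G$, meaning that its tails tend uniformly to 1. Thus $f$ is a.p. Section 5 discusses this convention.

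The third theorem is independent of the other two, and $G$ may be any domain.

**Theorem 3** ([1, Theorem 2.4]). *A holomorphic chain in $T_G$ whose trace is a.p. is itself a.p.*

We do not revisit the results of [1] on Monge–Ampère currents of holomorphic mappings, which play no part in these theorems.

### Previous work

The main difficulty in Theorem 2 is to construct an a.p. function with prescribed zeros. Krein and Levin [2] did this for functions of exponential type, under an additional condition on the zeros. Favorov, Rashkovskii and Ronkin [3] proved that every a.p. multiset in $\mathbb R$ is the zero set of an entire a.p. function. Ronkin [4] described the a.p. functions with piecewise linear Jessen function.

The proof of Theorem 2 in [1] quotes the one-variable realization theorem. It also uses a structure theorem [1, Theorem 4.1], whose proof is omitted with a reference to [4]. It then forces convergence of the product by representing zero-free a.p. functions as exponentials and approximating the exponents by exponential sums.

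Favorov [5, §3] later realized every a.p. divisor whose projection to $G$ is not dense. His proof uses line bundles over the Bohr compactification and an integral solution of the $\bar\partial$-equation. The more recent paper [6] uses canonical products under extra hypotheses on the Fourier transform of the zero set, and refers to [3] for the general case. See also the survey [7]. My descriptions of [2, 3, 4] follow [1, 5, 6, 7].

### What is new

The statements are known, and the contribution is the proofs. The new device is a primary factor $E$ such that
$$\prod_{a\in\Lambda}E\big(N(w-a)\big)$$
is entire and a.p. for **every** a.p. multiset $\Lambda\subset\mathbb R$, and tends to 1 in the upper half-plane as $N\to\infty$. This one formula gives both the realization and the convergence of (1). I am not aware of an earlier use of it.

| Step | In [1] | Here |
|---|---|---|
| Realizing real zeros | Quoted theorem | Explicit product |
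| Convergence of (1) | Logarithms of a.p. functions, approximation theorem | Take $N$ large |
| Components are hyperplanes | Proof omitted | A real-valued holomorphic function is locally constant |
| Theorem 1 | Newtonian potentials, harmonic expansions, Čech gluing | Poincaré lemma, twice |
| Theorem 3 | Federer–Bishop theorem, nested subsequences | One blow-up, Stone–Weierstrass |

No result of [1]–[7] is used. For Theorems 1 and 2 we need basic complex analysis and the following textbook facts.

* A.p. functions on $\mathbb R^n$ are bounded and form a uniformly closed algebra. The same holds on each $T_K$. Composition with a real linear map preserves almost periodicity.
* An a.p. function on $\mathbb R^n$ has a translation-invariant mean. If it is nonnegative with mean zero, it vanishes identically.
* On a convex domain, a closed 1-form with distribution coefficients is exact (the Poincaré lemma), and a real distribution with positive semidefinite Hessian is a convex function.

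## 2. The primary factor

For $w$ off the ray $-i[0,\infty)$, define
$$L(w)=\int_w^{w+i\infty}\frac{(e^{is}-1)^2}{s^3}\,ds,\qquad E(w)=e^{L(w)},$$
where the path is vertical. Then
$$L'(w)=\frac1w\Big(\frac{e^{iw}-1}{iw}\Big)^2=\frac1w+\text{an entire function}.$$
Hence $E(w)=we^{u(w)}$ with $u$ entire. So $E$ extends to an entire function whose only zero is a simple zero at 0.

Since $\int_0^\infty(p^2+t^2)^{-3/2}dt=p^{-2}$, we have, for every $b\ge0$,
$$|L(w)|\le \frac{2(1+e^b)^2}{(\operatorname{Re}w)^2}\qquad(\operatorname{Im}w\ge-b,\ \operatorname{Re}w\ne0).\tag{2}$$
In the upper half-plane $|w+it|^2\ge|w|^2+t^2$ for $t\ge0$, so
$$|L(w)|\le\frac4{|w|^2}\qquad(\operatorname{Im}w>0).\tag{3}$$

**Proposition 4.** *Let $\Lambda\subset\mathbb R$ be an a.p. multiset. For every $N>0$,*
$$F_N(w)=\prod_{a\in\Lambda}E\big(N(w-a)\big)$$
*is an entire a.p. function with zero multiset $\Lambda$. For every $\varepsilon>0$, $F_N\to1$ uniformly on $\{\operatorname{Im}w\ge\varepsilon\}$ as $N\to\infty$.*

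*Proof.* Since a.p. functions are bounded, there is $M$ such that every interval of length 1 contains at most $M$ points of $\Lambda$.

Fix $N$ and $b$, and let $|\operatorname{Im}w|\le b$. At most $2M$ factors have $|\operatorname{Re}w-a|<1$, and they are bounded independently of $w$. By (2), every other factor has a logarithm of modulus at most $C(\operatorname{Re}w-a)^{-2}$. These bounds sum to at most $2CM\sum_{k\ge1}k^{-2}$. Thus the product converges locally uniformly, has zero multiset $\Lambda$, and is bounded on every horizontal strip.

In the upper half-plane $F_N=e^{S_N}$, where $S_N(w)=\sum_aL(N(w-a))$. For $\operatorname{Im}w\ge\varepsilon$, (3) gives
$$|S_N(w)|\le\frac4{N^2}\sum_{a\in\Lambda}\frac1{(\operatorname{Re}w-a)^2+\varepsilon^2}\le\frac{C(M,\varepsilon)}{N^2}.$$
This proves the last assertion.

It remains to prove almost periodicity. We have $S_N(x+i)=\sum_a\psi(x-a)$, where $\psi(x)=L(N(x+i))$ is continuous and $O(x^{-2})$. Multiply $\psi$ by a continuous compactly supported cutoff, with values in $[0,1]$ and equal to 1 on $[-R,R]$. The sum changes by $O(1/R)$ uniformly in $x$, and it becomes a.p. by the hypothesis on $\Lambda$. Hence $S_N(x+i)$ is a.p., and so is $F_N(x+i)$.

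Fix $b>0$ and let $B=2\sup\{|F_N(w)|:|\operatorname{Im}w-1|\le2b\}$. If $\tau$ is a $\delta$-almost period of $F_N(x+i)$ with $\delta\le B$, Hadamard's three-lines theorem gives
$$|F_N(w+\tau)-F_N(w)|\le\sqrt{B\delta}\qquad(|\operatorname{Im}w-1|\le b).$$
So $F_N$ is a.p. in every horizontal strip. ∎

The use of primary factors goes back to Weierstrass. The passage from a line to a strip is Bohr's classical argument, which is also used in [6].

## 3. The Jessen function

*Proof of Theorem 1.* The current $\mathcal M(F)$ is a weak limit of averages of translates of $F$, so it is closed and positive. It is also invariant under real translations. Therefore
$$\mathcal M(F)=\frac i2\sum_{j,k}(s_{jk}+ic_{jk})\,dz_j\wedge d\bar z_k,$$
where $s_{jk}$ and $c_{jk}$ are real distributions in $y$ alone. The matrix $s$ is symmetric and positive semidefinite, and $c$ is skew. With $\partial_l=\partial/\partial y_l$, closedness gives
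$$\partial_ls_{jk}=\partial_js_{lk},\qquad\partial_lc_{jk}=\partial_jc_{lk}.$$

The tensor $t_{ljk}=\partial_lc_{jk}$ is symmetric in its first two indices and skew in its last two. Hence
$$t_{ljk}=t_{jlk}=-t_{jkl}=-t_{kjl}=t_{klj}=t_{lkj}=-t_{ljk},$$
so the $c_{jk}$ are constants.

Each form $\sum_js_{jk}\,dy_j$ is closed, so $s_{jk}=\partial_ju_k$ for real distributions $u_k$. Since $s$ is symmetric, $\sum_ku_k\,dy_k$ is closed, so $4u_k=\partial_kA$ for a real distribution $A$. The Hessian of $A$ is $4s\ge0$, so $A$ is a convex function.

Finally, $\partial^2/\partial z_j\partial\bar z_k$ applied to the potential in the statement gives $\frac14\partial_j\partial_kA+ic_{jk}=s_{jk}+ic_{jk}$. ∎

Write $\operatorname{Im}|Z|$ for the projection of $|Z|$ to $G$.

**Lemma 5.** *The Jessen function of an a.p. divisor $Z$ is piecewise linear if and only if*

$(*)$ *for each compact $K\subset G$, the set $K\cap\operatorname{Im}|Z|$ lies in finitely many real affine hyperplanes.*

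*Proof.* Let $U\subset G$ be open and convex. If $|Z|$ misses $T_U$, then $\mathcal M([Z])$ vanishes on $T_U$, so $A_Z$ is affine on $U$. Conversely, suppose $A_Z$ is affine on $U$, and let $0\le\varphi\in C_c(T_U)$. The nonnegative a.p. function $t\mapsto\int\varphi(z-t)\,d\sigma_Z$ has mean zero, so it vanishes. Hence $|Z|$ misses $T_U$.

A maximum of finitely many distinct affine functions is locally affine off the hyperplanes where two of them agree. So piecewise linearity implies $(*)$. Conversely, under $(*)$, finitely many hyperplanes cut any convex $G'\Subset G$ into open convex cells over which $Z$ has no points. The function $A_Z$ is affine on each cell. ∎

## 4. Proof of the main theorem

Suppose $Z$ is the divisor of (1). Only finitely many factors have zeros in a given $T_K$, and the zeros of the $j$-th factor project into $\{\langle y,\lambda_j\rangle=h_j\}$. So $(*)$ holds and $A_Z$ is piecewise linear.

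Conversely, suppose $A_Z$ is piecewise linear, so that $(*)$ holds.

**Step 1: the components are hyperplanes.** Let $X$ be an irreducible component of $|Z|$. By $(*)$, a small open piece of its regular part is covered by finitely many closed sets $\{\operatorname{Im}\langle z,\lambda\rangle=h\}$, with $\lambda$ a real unit vector. One of them contains a nonempty connected open subset of that piece. There the holomorphic function $\langle z,\lambda\rangle-ih$ is real, so it equals a constant $a\in\mathbb R$. By the identity theorem,
$$X\subset\{z\in T_G:\langle z,\lambda\rangle-ih=a\}.$$
The right side is convex, hence a connected manifold of the same dimension as $X$. So the two sets are equal.

Thus $X$ projects onto $H\cap G$, where $H=\{\langle y,\lambda\rangle=h\}$. By $(*)$, the distinct hyperplanes $H_1,H_2,\dots$ arising in this way form a locally finite family in $G$. Fix $y^0\in G$ on none of them. Write $H_j=\{\langle y,\lambda_j\rangle=h_j\}$ with $|\lambda_j|=1$ and $\langle y^0,\lambda_j\rangle>h_j$, and put $\ell_j(z)=\langle z,\lambda_j\rangle-ih_j$. Then
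$$Z=\sum_j\sum_{a\in\Lambda_j}\{z\in T_G:\ell_j(z)=a\}\tag{4}$$
for certain multisets $\Lambda_j\subset\mathbb R$.

**Step 2: each $\Lambda_j$ is a.p.** We use a product test function, as in [1]. Choose a ball $U\subset G$ that is centred on $H_j$ and meets no other $H_k$. After a real orthogonal change of coordinates and an imaginary translation, its centre is 0 and $\ell_j(z)=z_1$.

Write $z=(z_1,z')$. Take a continuous $\chi(y_1,z')\ge0$, supported close enough to 0 that $y\in U$ on its support, with $\int_{\mathbb C^{n-1}}\chi(0,z')\,dV=1$. For $n=1$ this means $\chi(0)=1$. For $\varphi\in C_c(\mathbb R)$, (4) gives
$$\sum_{a\in\Lambda_j}\varphi(a-t)=\int\varphi(x_1-t)\,\chi(y_1,z')\,d\sigma_Z(z).$$
The right side is finite and a.p. in $t\in\mathbb R$. So $\Lambda_j$ is locally finite and a.p.

**Step 3: the product.** By Proposition 4, there is an entire a.p. function $f_j$ with zero multiset $\Lambda_j$ such that
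$$|f_j(w)-1|\le2^{-j}\qquad(\operatorname{Im}w\ge2^{-j}).$$

Let $K\subset G$ be compact. For small $\delta>0$, the closed $\delta$-neighbourhood $K'$ of the convex hull of $K\cup\{y^0\}$ lies in $G$. All but finitely many $H_j$ miss $K'$. For these $j$, the function $\langle y,\lambda_j\rangle-h_j$ is positive on $K'$, so $\operatorname{Im}\ell_j\ge\delta$ on $T_K$. Hence $|f_j\circ\ell_j-1|\le2^{-j}$ on $T_K$ for all large $j$.

Therefore $\prod_jf_j\circ\ell_j$ converges uniformly on every $T_K$. By (4), its divisor is $Z$. ∎

Explicitly, for sufficiently large numbers $N_j$, the function is
$$f(z)=\prod_j\prod_{a\in\Lambda_j}E\big(N_j(\langle z,\lambda_j\rangle-ih_j-a)\big).$$

## 5. The mode of convergence

The statement in [1] does not specify how (1) converges. The following remarks show that our convention loses nothing.

**Uniform convergence of the partial products suffices.** Assume only that the partial products $P_m$ tend to $f\not\equiv0$ uniformly on each $T_K$. We show that $(*)$ still holds.

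Suppose that, for infinitely many $m$, the $m$-th factor vanishes at a point $x_m+iy_m$ of a fixed $T_K$. The function $f$ is a.p. By Bochner's compactness criterion we may pass to a subsequence along which $y_m\to y$ and $f(\cdot+x_m)\to g$ uniformly on all tubes with compact base. Then $g\not\equiv0$, and both $P_m(\cdot+x_m)$ and $P_{m-1}(\cdot+x_m)$ tend to $g$.

Choose a small $v\in\mathbb C^n$ such that $g(iy+\zeta v)\ne0$ for $|\zeta|=1$. The $m$-th factor, evaluated at $x_m+iy_m+\zeta v$, tends to 1 uniformly on $|\zeta|=1$ but vanishes at $\zeta=0$. This contradicts the mean value property.

**With only locally uniform convergence, the "if" part is false.** Take $n=1$ and $G=\mathbb R$. The progressions
$$\Lambda_j=\{k\in\mathbb Z:3k+1\equiv2^{j-1}\pmod{2^j}\},\qquad j\ge1,$$
partition $\mathbb Z$. The divisor $Z=\bigcup_j(\Lambda_j+i/j)$ is a.p., because moving the points with $j>J$ to the real axis makes it periodic and displaces each point by less than $1/J$. By (2), the product $\prod_j\prod_{a\in\Lambda_j}E(z-i/j-a)$ converges locally uniformly. It has the form (1) and divisor $Z$, but $(*)$ fails.

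## 6. The trace criterion

For chains of dimension 0 there is nothing to prove, so let $l\ge1$. We use three basic facts due to Lelong [8, Chapter III]. Let $T$ be a closed positive current of bidimension $(l,l)$.

* $T=\xi\sigma_T$ for a bounded Borel field $\xi$ of real $2l$-vectors with $\langle\xi,\beta_l\rangle=1$.
* The ratio $r^{-2l}\sigma_T(B(a,r))$ is nondecreasing in $r$, so it has a finite limit $\Theta(a)$ as $r\to0$.
* If $T=[Z]$ and $a\in|Z|$, then $\Theta(a)\ge\pi^l/l!$.

The next proof uses the invariance directions of a tangent measure. This is a standard idea in geometric measure theory; compare [9, 10].

**Lemma 6.** *Let two closed positive currents of bidimension $(l,l)$ have the same trace $\sigma$, and suppose that $\Theta>0$ on $\operatorname{supp}\sigma$. Then they are equal.*

*Proof.* Write the currents as $\xi\sigma$ and $\eta\sigma$. By the Lebesgue–Besicovitch differentiation theorem, it suffices to show that $\xi(a)=\eta(a)$ at every common Lebesgue point $a\in\operatorname{supp}\sigma$.

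Put $\sigma_r(B)=r^{-2l}\sigma(a+rB)$. For every $R$ we have $\sigma_r(B(0,R))\to\Theta(a)R^{2l}$ as $r\to0$. So along a subsequence $\sigma_r$ converges weakly to a measure $\nu\neq0$ with $\nu(B(0,R))\le\Theta(a)R^{2l}$. The dilated currents $\xi(a+r\,\cdot)\sigma_r$ are closed, and they converge to $\xi(a)\nu$ because $a$ is a Lebesgue point. Thus $\xi(a)\nu$ is closed, and likewise $\eta(a)\nu$.

Let $V=\{v\in\mathbb R^{2n}:\partial_v\nu=0\}$. The measure $\nu$ is invariant under translations by $V$. Packing translates of a ball of positive measure gives $\nu(B(0,R))\ge cR^{\dim V}$ for some $c>0$ and all large $R$. Hence $\dim V\le2l$.

For a constant real $(2l-1)$-form $\alpha$, define a vector $v_\alpha$ by $u(v_\alpha)=\langle\xi(a),u\wedge\alpha\rangle$ for all covectors $u$. For every test function $\varphi$,
$$0=\big(\xi(a)\nu,\,d(\varphi\alpha)\big)=\int\partial_{v_\alpha}\varphi\,d\nu,$$
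so $v_\alpha\in V$. Thus $\xi(a)$ annihilates $u\wedge\alpha$ whenever $u|_V=0$, which means that $\xi(a)\in\bigwedge^{2l}V$. The same holds for $\eta(a)$. This space has dimension at most one, and both elements pair to 1 with $\beta_l$. So they are equal. ∎

*Proof of Theorem 3.* Let $Z$ have dimension $l$, and let $\mathcal X$ be the weak closure of the real translates of $[Z]$. Since $\sigma_Z$ is a.p., these translates have locally uniformly bounded mass. Hence $\mathcal X$ is a compact metrizable set of closed positive currents.

Let $T=\lim[Z_k]\in\mathcal X$, where the $Z_k$ are translates of $Z$. Every $a\in\operatorname{supp}\sigma_T$ is a limit of points $a_k\in|Z_k|$. So for small $r$,
$$\sigma_T\big(\overline{B(a,r)}\big)\ge\limsup_k\sigma_{Z_k}\big(B(a_k,r/2)\big)\ge\frac{\pi^l}{l!}\Big(\frac r2\Big)^{2l}.$$
By Lemma 6, the continuous functions $T\mapsto\int\varphi\,d\sigma_T$, with real $\varphi\in C_c(T_G)$, therefore separate the points of $\mathcal X$.

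By the Stone–Weierstrass theorem, each function $T\mapsto(T,\Phi)$ is a uniform limit on $\mathcal X$ of polynomials in these functions. Restricted to the translates of $[Z]$, those polynomials are a.p. functions of the translation, by hypothesis. So their uniform limit $t\mapsto([Z],\Phi(\cdot-t))$ is a.p. ∎
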